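\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corol}[defn]{Corollary}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Wh}{\mathrm{W}}
\DeclareMathOperator*{\colim}{colim}

\title{Penon weak $n$-categories do not model all homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Penon's definition of weak $n$-category, in its non-reflexive form, has been expected to agree both with Batanin's algebraic definition and with the non-algebraic definition of Tamsamani and Simpson. We show that it agrees with neither when $n\geq 8$. In any Penon weak $n$-category, the Whitehead product of two classes of degree at least $4$ is annihilated by the Hopf map. Hence, for $8\leq n\leq\omega$, the fundamental $n$-groupoid of the $4$-sphere is not weakly equivalent to a Penon weak $n$-category, and the homotopy hypothesis fails for Penon's definition. The only special feature of the definition that we use is that substitution preserves its coherence cells strictly. We also show that the multisimplicial nerve proposed by Cottrell need not satisfy the Segal condition when $n\geq 6$, which disproves his conjecture.
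\end{abstract}

\section*{Introduction}

A proposed definition of weak $n$-category has to pass two basic tests. It should agree with the other definitions, and its $n$-groupoids should model all homotopy $n$-types; the second requirement is Grothendieck's homotopy hypothesis. Strict $n$-categories fail from $n=3$ onwards, because Whitehead products vanish in strict groupoids \cite{Sim98}. The non-algebraic definition of Tamsamani and Simpson \cite{Tam99,Sim97} passes both tests \cite{Tam99,Hau15}. For algebraic definitions, in which composites and coherence cells are operations, the tests have proved much harder to carry out. Henry \cite{Hen16} reduced the homotopy hypothesis for Grothendieck's own definition to a statement about pushouts, Henry and Lanari \cite{HL23} settled dimension $3$, and a general proof has recently been announced \cite{OAI26}. These results concern theories whose coherence operations are adjoined freely.

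This paper is about Penon's definition \cite{Pen99}, whose coherence operations are not free. Penon provides a cell $[c,d]$ between any two parallel formal composites that would be equal in a strict $n$-category, and this cell depends only on $c$ and $d$. Cheng and Makkai \cite{CM09} found that his original definition, which uses reflexive globular sets, forces braidings to be symmetries. They showed that this problem disappears if ordinary globular sets are used, and we work with that version throughout. Batanin \cite{Bat02} proved that it is governed by a globular operad, constructed a comparison map from his own operad \cite{Bat98}, and conjectured that the two definitions are equivalent in a suitable weak sense (see also \cite[Introduction]{Cot14}). Cottrell \cite{Cot14} began a comparison with the definition of Tamsamani and Simpson. He constructed a multisimplicial nerve, proved that it satisfies the Segal condition for $n=2$, and conjectured that it does so for all $n$. He also asked whether every Tamsamani--Simpson weak $n$-category comes from a Penon weak $n$-category.

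We show that these expectations fail in high dimensions. Our results are the following.
\begin{itemize}
\item If $\alpha$ and $\beta$ are homotopy classes of degrees $i,j\geq 4$ in a Penon weak $n$-category, then their Whitehead product satisfies $[\alpha,\beta]_{\Wh}\circ\eta=0$, where $\eta$ is the suspended Hopf map (Theorem~\ref{thm:main}).
\item For $8\leq n\leq\omega$, no zigzag of weak equivalences of Batanin weak $\omega$-categories joins the fundamental $n$-groupoid of $S^4$ to a Penon weak $n$-category. Thus Batanin's definition is strictly more general than Penon's, even up to equivalence. For finite $n\geq8$, the $n$-type of $S^4$ is a Tamsamani--Simpson weak $n$-category that does not come from a Penon weak $n$-category (Theorem~\ref{thm:sphere}).
\item Cottrell's conjecture \cite[Conjecture~6.2.1]{Cot14} is false for every $n\geq6$ (Theorem~\ref{thm:segal}).
\end{itemize}
The first two results hold for every theory whose coherence cells are strictly preserved by substitution, so they cannot be avoided by changing the basic composition operations.

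The mechanism is as follows. In a free Penon algebra, the operation that braids a closed cell with itself always returns an identity. This is harmless in a free algebra, where closed cells are homotopically trivial. But the property is inherited by pullbacks of free algebras, and in a pullback closed cells can be non-trivial. Given $\alpha$ and $\beta$, we form the pullback of the two free algebras that describe their horizontal composites in the two possible orders. The Whitehead product factors through the double suspension of this pullback. Self-braiding represents composition with $\eta$, and the relation follows.

The paper is structured as follows. In Section~\ref{sect:penon} we recall Penon's definition and isolate the property that we need. In Section~\ref{sect:nerve} we construct a nerve that does take values in weak $n$-categories in all dimensions, and we show that it is the only reasonable comparison functor. It is an application of May's bar construction \cite{May72}; the closest earlier construction known to us is Berger's cellular nerve \cite{Ber02}. Section~\ref{sect:thin} treats self-braiding, and Section~\ref{sect:whitehead} proves the relation on Whitehead products. In Section~\ref{sect:sphere} we apply it to the $4$-sphere, and in Section~\ref{sect:segal} we return to Cottrell's nerve.

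\subsection*{Notation and terminology}

Globular sets have cells in all dimensions. We write $G_k$ for the representable globular set and $\partial G_k$ for its boundary. The suspension $\Sigma X$ has objects $0,1$ and $\Hom_{\Sigma X}(0,1)=X$, and no other cells; so $\Sigma G_k=G_{k+1}$ and $\Sigma\partial G_k=\partial G_{k+1}$. We write $[X|Y]$ for the result of gluing $\Sigma X$ and $\Sigma Y$ end to end, with objects $0,1,2$. The free strict $\omega$-category monad is $T$, and $\Hom_{T[X|Y]}(0,2)=TX\times TY$. Composites are written in diagrammatic order. A map of globular sets is a \emph{trivial fibration} if it is surjective on objects and every cell between the images of a parallel pair lifts to a cell between that pair.

On the non-algebraic side we use enriched $\infty$-categories. Let $\V$ be a presentable, cartesian closed $\infty$-category. We need three results of Gepner and Haugseng \cite[Sections~4, 5, 6.3 and Appendix~A]{GH15}.
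\begin{itemize}
\item[(E1)] Complete $\V$-categories form a presentable, cartesian closed $\infty$-category $\Cat(\V)$, in which fully faithful, essentially surjective functors are equivalences. Every $\V$-category maps to its completion by such a functor, and completion preserves colimits and finite products.
\item[(E2)] The colimit of a simplicial $\V$-category with constant set of objects is computed hom by hom. The homs of the free $\V$-category on a graph $\Gamma$ are the sums of the products $\Gamma(x_0,x_1)\times\dots\times\Gamma(x_{r-1},x_r)$.
\item[(E3)] The functor $\Omega^2$, from pointed $(\infty,2)$-categories to $E_2$-algebras in spaces, has a fully faithful left adjoint. Here $\Omega$ takes the endomorphisms of the base point.
\end{itemize}
Iterating $\Cat(-)$ from spaces gives $\Cat_{(\infty,n)}$. Iterating it from sets gives a full subcategory $\W_n\subseteq\Cat_{(\infty,n)}$, which is the homotopy theory of Tamsamani--Simpson weak $n$-categories \cite{Hau15}.

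We write $|\C|$ for the classifying space of an $(\infty,n)$-category $\C$; the functor $|-|$ preserves colimits and finite products. The suspension $\Sigma\C$ is left adjoint to the hom functor on bipointed objects, and $|\Sigma\C|$ is the unreduced suspension of $|\C|$. Spaces are regarded as $(\infty,0)$-categories, and $Y_{\leq n}$ is the $n$-type of a space $Y$. When a finite-dimensional globular set $X$ is used as an object of $\Cat_{(\infty,n)}$, we mean $TX$.

\section{Penon weak $n$-categories}\label{sect:penon}

In this section we recall Penon's definition, and describe the general setting in which we work. Apart from the terminology of Definition~\ref{defn:contractible}, the material is standard.

A \emph{magma} is a globular set with binary composites $c\circ_p d$ of $m$-cells along $p$-cells, for all $p<m$. Their sources and targets are as in a strict $\omega$-category, and there are no further axioms.

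\begin{defn}
A \emph{stretching} is a map of magmas $M\to S$, where $S$ is a strict $\omega$-category, together with a \emph{contraction cell} $[c,d]\colon c\to d$ lying over an identity, for each parallel pair $c,d$ in $M$ with the same image in $S$. Morphisms of stretchings preserve all this structure. The functor sending a stretching to the underlying globular set of $M$ has a left adjoint $X\mapsto(PX\to TX)$. A \emph{Penon weak $\omega$-category} is an algebra for the induced monad $P$.
\end{defn}

The cells of $PX$ are formal binary composites of cells of $X$ and contraction cells \cite[Section~1.2]{Cot14}. The magma part $M$ of any stretching is a $P$-algebra. By adjointness, every algebra map $PX\to M$ underlies a morphism of stretchings, and so preserves contraction cells.

\begin{defn}\label{defn:contractible}
A \emph{contractible monad} is a monad $O$ on globular sets with a map of monads $O\to T$, such that each $OX\to TX$ is a trivial fibration and is bijective on objects.

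A \emph{natural contraction} on $O$ assigns a cell $[c,d]\colon c\to d$, lying over an identity, to each parallel pair $c,d$ in each $OX$ with the same image in $TX$. We require that $y[c,d]=[yc,yd]$ for every map of $O$-algebras $y\colon OX\to OX'$.
\end{defn}

Penon's monad $P$, Batanin's monad $B$ and Leinster's monad $L$ \cite{Lei04} are all contractible; see \cite[Theorem~2.4.6 and Section~3.1]{Cot14}, where the argument proceeds dimension by dimension. By the remark above, $P$ has a natural contraction.

For any contractible monad, we choose binary composition and identity operations by lifting those of $T$. Every algebra is then a magma with identity cells $\id(c)$. For $P$ we use the given composites. When $O$ has a natural contraction, we take $\id$ to be the operation $[g,g]\in OG_k$, where $g$ is the generator. An algebra is \emph{$n$-dimensional} if all its cells above dimension $n$ are identities. As usual (compare \cite[Section~9.3]{Lei04}), we identify weak $n$-categories with $n$-dimensional algebras. For $P$, these are the algebras for the monad on $n$-globular sets used in \cite{CM09,Cot14}, which is obtained from $P$ by identifying parallel $n$-cells with the same strict image.

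We will argue by induction using hom-algebras. Let $O'X\subseteq\Hom_{O\Sigma X}(0,1)$ consist of the cells whose source and target objects, in this hom, belong to $X$. Substitution preserves this condition, so $O'$ is a contractible monad. For objects $x,y$ of an $O$-algebra $A$, the globular set $\Hom_A(x,y)$ is an $O'$-algebra: a map $X\to\Hom_A(x,y)$ extends to $O\Sigma X\to A$, which we restrict to $O'X$. The chosen operations of $O$ restrict to $O'$, and so does a natural contraction.

A cell $u\colon c\to d$ is an \emph{equivalence} if there are a cell $v\colon d\to c$ and equivalences from the two composites of $u$ and $v$ to identities. A map of algebras $F\colon A\to A'$ is a \emph{weak equivalence} if every object of $A'$ is equivalent to one in the image of $F$, and each $\Hom_A(x,y)\to\Hom_{A'}(Fx,Fy)$ is a weak equivalence \cite{FHM}. Both definitions are coinductive. Every cell of $OX$ over an identity is an equivalence, by coinduction. Hence trivial fibrations of algebras are weak equivalences.

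We will recognise trivial fibrations by the following lemma. Its proof is the argument of \cite[Theorem~2.4.6]{Cot14}; compare the padding construction of \cite{FHM}.

\begin{lemma}\label{lem:pad}
Let $q\colon W\to S$ be a map of $O$-algebras, where $S$ is a strict $\omega$-category. Suppose that $q$ has a section as a map of globular sets, and that any two parallel cells with the same image are joined by a cell over an identity. Then $q$ is a trivial fibration.
\end{lemma}

\begin{proof}
Let $c,d$ be parallel $(m-1)$-cells, and let $\theta\colon qc\to qd$. The section gives an $m$-cell $e$ over $\theta$, whose boundary we correct for $k=0,\dots,m-1$ in turn. Write $s_k,t_k$ for $k$-dimensional sources and targets, and suppose that $s_le=s_lc$ and $t_le=t_ld$ for $l<k$. Then $s_kc$ and $s_ke$ are parallel and have the same image, and so are $t_ke$ and $t_kd$. Choose cells $g\colon s_kc\to s_ke$ and $h\colon t_ke\to t_kd$ over identities, and raise them to dimension $m$ by taking identities. Then $(g\circ_ke)\circ_kh$ lies over $\theta$ and has the required boundary in dimensions at most $k$.
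\end{proof}

\section{A nerve construction for contractible monads}\label{sect:nerve}

We now associate an object of $\W_n$ to every algebra for a contractible monad. The main point is that the construction commutes with passing to homs, so the nerve has the same cells as the algebra.

We begin with strict $\omega$-categories. Let $\tau_0S$ be the set of connected components of $S$. For $n\geq1$, let $\tau_nS\in\W_n$ be the completion of the $\W_{n-1}$-category with the objects of $S$ and homs $\tau_{n-1}\Hom_S(x,y)$. This makes sense because, by induction, $\tau_{n-1}$ preserves finite products. It also preserves sums. If $S$ has dimension at most $n$, then $\tau_nS$ is just $S$, regarded as a weak $n$-category.

\begin{lemma}\label{lem:globes}
The functor $X\mapsto\tau_nTX$ is the restriction of a colimit-preserving functor from globular spaces to $\W_n$. For globular sets of dimension at most $n$, the same holds with $\Cat_{(\infty,n)}$ in place of $\W_n$.
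\end{lemma}

\begin{proof}
Let $F_n$ be the colimit-preserving functor that agrees with $\tau_nT$ on the globes. The natural map $F_nX\to\tau_nTX$ is a bijection for $n=0$. For $n\geq1$ we have $F_n\Sigma\simeq\Sigma F_{n-1}$, since both sides preserve colimits as functors to bipointed objects and they agree on globes. Now $X$ is obtained from its set of objects by attaching the suspensions $\Sigma\Hom_X(x,y)$ at their ends. So $F_nX$ is the completion of the free $\W_{n-1}$-category on the graph $F_{n-1}\Hom_X(x,y)$. By (E2) and induction, its homs are those of $\tau_nTX$. The second statement has the same proof.
\end{proof}

\begin{defn}
Let $O$ be a contractible monad, and let $A$ be an $O$-algebra. The bar construction $[r]\mapsto TO^rA$ is a simplicial strict $\omega$-category. The \emph{nerve} of $A$ is
\[
\N_nA=\colim_{[r]\in\Delta^{\mathrm{op}}}\tau_nTO^rA\ \in\W_n .
\]
\end{defn}

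A map of algebras $A\to S$ with $S$ strict induces an augmentation $\N_nA\to\tau_nS$. For $OX\to TX$ the augmented bar construction is split, so
\begin{equation}\label{eq:free}
\N_nOX\simeq\tau_nTX,
\end{equation}
naturally with respect to all maps of free algebras.

\begin{thm}\label{thm:nerve}
Let $O$ be a contractible monad and let $n\geq0$.
\begin{itemize}
\item[(a)] If $n\geq1$, every object of $\N_nA$ is equivalent to an object of $A$, and there is a natural equivalence
$\N_{n-1}\Hom_A(x,y)\to\Hom_{\N_nA}(x,y)$.
\item[(b)] If $n\geq1$, every equivalence $1$-cell of $A$ is invertible in $\N_nA$.
\item[(c)] The functor $\N_n$ sends weak equivalences to equivalences.
\item[(d)] If $S$ is strict, the augmentation $\N_nS\to\tau_nS$ is an equivalence.
\item[(e)] If $u\colon O_1\to O_2$ is a map of contractible monads over $T$, and $A$ is an $O_2$-algebra, then $\N_n(u^*A)\to\N_nA$ is an equivalence.
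\end{itemize}
\end{thm}

\begin{proof}
We use induction on $n$, for all contractible monads at once. The set $\N_0A$ is the set of connected components of $A$, and (c)--(e) follow for $n=0$.

Let $n\geq1$. Every term of the bar construction has the same objects as $A$. So, by (E1) and (E2), these objects give all objects of $\N_nA$ up to equivalence, and
\[
\Hom_{\N_nA}(x,y)\simeq\colim_r\tau_{n-1}\Hom_{TO^rA}(x,y).
\]
The natural maps $O'\Hom_X(x,y)\to\Hom_{OX}(x,y)$ and $T\Hom_X(x,y)\to\Hom_{TX}(x,y)$ give a simplicial map
$T(O')^r\Hom_A(x,y)\to\Hom_{TO^rA}(x,y)$. This induces the map in (a).

The source and target of this map are both colimits, over $r$, of functors of the underlying bipointed globular set of $A$. The canonical resolution $O^{\bullet+1}A\to A$ is split as a diagram of bipointed globular sets. Hence both sides send it to a colimit diagram, and we may assume that $A=OX$. By \eqref{eq:free}, the map is then the composite
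\[
\N_{n-1}\Hom_{OX}(x,y)\longrightarrow\N_{n-1}\Hom_{TX}(x,y)\longrightarrow\tau_{n-1}\Hom_{TX}(x,y).
\]
The first arrow is induced by a trivial fibration of $O'$-algebras. So both arrows are equivalences, by (c) and (d) for $n-1$. This proves (a).

Applying \eqref{eq:free} to a point and to a composable pair of arrows, we see that identities and composites of $1$-cells in $A$ represent identities and composites in $\N_nA$. An equivalence $2$-cell of $A$ gives an equivalence in the corresponding hom of $\N_nA$. This follows from (a), together with (b) for $n-1$, or with the description of $\N_0$ if $n=1$. This proves (b).

Each functor in (c)--(e) is fully faithful by (a) and induction. It is essentially surjective by (a), using (b) in the case of (c).
\end{proof}

Iterating (a), every cell of $A$ of dimension at most $n$ gives a cell of $\N_nA$. Conversely, every cell of $\N_nA$ whose boundary comes from $A$ is equivalent to one that comes from $A$. The case we need most is that of closed cells.

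For $k\geq1$, a \emph{closed $k$-cell} at an object $x$ is a $k$-cell $s$ whose source and target are the iterated identity on $x$. Equivalently, it is a cocone under
\begin{equation}\label{eq:closed}
OG_k\longleftarrow O\partial G_k\longrightarrow OG_0,
\end{equation}
where the second map sends the generators to iterated identities. Let $\Phi_k$ be the pushout of $G_k\leftarrow\partial G_k\to G_0$ in $\Cat_{(\infty,k)}$, so that $|\Phi_k|\simeq S^k$. For $k\leq n$, the cell $s$ induces a based functor $\bar s\colon\Phi_k\to\N_nA$, and hence a class $|\bar s|\in\pi_k(|\N_nA|,x)$.

\begin{corol}\label{cor:closed}
For $1\leq k\leq n$, every functor $\Phi_k\to\N_nA$ is equivalent to $\bar s$ for some closed $k$-cell $s$ of $A$. If the base point is sent to an object of $A$, the equivalence can be chosen to be based.
\end{corol}

\begin{proof}
By Theorem~\ref{thm:nerve}(a), we may assume that the base point is sent to an object $x$ of $A$. Based functors $\Phi_k\to\N_nA$ are then objects of $\Omega^k\N_nA$. Apply (a) $k$ times, using naturality with respect to $x\colon OG_0\to A$. This identifies $\Omega^k\N_nA$ with the nerve of the algebra whose objects are the closed $k$-cells at $x$. Every object of that nerve is equivalent to such a cell.
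\end{proof}

Our negative results do not depend on this particular choice of nerve, by the following uniqueness statement.

\begin{prop}\label{prop:unique}
Let $F$ be a functor from $O$-algebras to $\W_n$ whose restriction to the free algebras is $OX\mapsto\tau_nTX$. Let $A$ be $n$-dimensional. Suppose that every cell of $FA$ of dimension at most $n$ whose boundary comes from $A$ is equivalent to one coming from $A$, and that distinct parallel $n$-cells of $A$ remain distinct in $FA$. Then $FA\simeq\N_nA$.
\end{prop}

\begin{proof}
There is a natural functor $\N_nA\simeq\colim F(O^{\bullet+1}A)\to FA$. By Theorem~\ref{thm:nerve}(a), $\N_nA$ has both of the stated properties. So this functor is essentially surjective on objects and on all iterated homs, and is bijective on the $n$-fold homs. By downward induction, it is an equivalence.
\end{proof}

\section{Self-braiding in thin algebras}\label{sect:thin}

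In this section and the next, $O$ is a contractible monad with a natural contraction. We introduce a class of algebras that contains the free ones and is closed under pullbacks, and we show that the Hopf map acts trivially in these algebras.

\begin{defn}
An $O$-algebra $W$ is \emph{thin} if, whenever $y\colon OX\to W$ is a map of algebras and $[c,d]$ is a contraction cell of $OX$ with $yc=yd$, we have $y[c,d]=\id(yc)$.
\end{defn}

Free algebras are thin, since $y[c,d]=[yc,yd]$ and $\id(t)=[t,t]$ in a free algebra. For the same reason, the magma part of any stretching is a thin $P$-algebra. Products and subalgebras of thin algebras are thin. Hom-algebras of thin algebras are thin as $O'$-algebras, because every map $O'X\to\Hom_W(x,x')$ is the restriction of a map $O\Sigma X\to W$.

\begin{prop}\label{prop:thin}
Let $W$ be thin, let $l\geq1$, and let $r\geq l+2$. For any functor $\Sigma^lS^2\to\N_rW$, the induced map $S^{l+2}\to|\N_rW|$ becomes null-homotopic when precomposed with $\eta\colon S^{l+3}\to S^{l+2}$.
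\end{prop}

We prove this by writing down an Eckmann--Hilton braiding whose source and target are literally the same cell. To identify its homotopy class, we need some diagrams that will be used again in Section~\ref{sect:whitehead}.

A \emph{five-term diagram} is one of shape $1\leftarrow2\to3\leftarrow4\to5$. Fix $i,j\geq1$, and write $C=G_{i-1}$ and $D=G_{j-1}$. Two copies of \eqref{eq:closed} give a five-term diagram
\[
V=(OG_i\leftarrow O\partial G_i\to OG_0\leftarrow O\partial G_j\to OG_j).
\]
We also consider the five-term diagram of pairs
\[
(C_e,D_e)=
\begin{cases}
(C,\partial D)&\text{if }e=1,\\
(\partial C,\partial D)&\text{if }e=2,3,4,\\
(\partial C,D)&\text{if }e=5.
\end{cases}
\]
For $n\geq i,j$, equation \eqref{eq:free} and Lemma~\ref{lem:globes} give equivalences in $\Cat_{(\infty,n)}$,
\[
\colim_e\N_nV_e\simeq\Phi_i\vee\Phi_j,\qquad
\colim_e\N_nO[C_e|D_e]\simeq[C|D],
\]
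and similarly for $[D|C]$. Define the \emph{collapse maps}
\[
\kappa_e^+\colon O[C_e|D_e]\to V_e,\qquad\kappa_e^-\colon O[D_e|C_e]\to V_e
\]
as follows. For $e=1,2$ they are the identity on $\Sigma C_e$, and they send the cells of $\Sigma D_e$ to iterated identities on the object of $\Sigma C_e$ at which it is attached. For $e=4,5$ the roles of $C_e$ and $D_e$ are exchanged. For $e=3$ all generators are sent to iterated identities. These are maps of five-term diagrams.

Closed cells $s,s'$ of dimensions $i,j$, at the same object of an algebra $A$, give a cocone from $V$ to $A$. They also give maps
\[
y^+\colon O[C|D]\to A,\qquad y^-\colon O[D|C]\to A,
\]
which send the two top-dimensional generators to $s$ and $s'$. The restriction of $y^\pm$ to the $e$th term is $\kappa_e^\pm$ followed by this cocone.

We now describe the braiding, taking $i=j=2$. Let $\rho=[G_1|G_1]$, with $2$-cells $\alpha\colon u\Rightarrow u'$ and $\beta\colon v\Rightarrow v'$. Let $\nu$ be the globular set consisting of five vertically composable $2$-cells $z_1,\dots,z_5$. Write $uv$ for $u\circ_0v$, and $\langle c,d,e\rangle$ for $(c\circ_0d)\circ_0e$, where entries of lower dimension are replaced by identities and $1$ stands for the appropriate object. Define $a,b\colon O\nu\to O\rho$ by
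\[
\begin{array}{c|c|c}
&a&b\\\hline
z_1&[uv,\langle1,u,v\rangle]&[uv,\langle u,v,1\rangle]\\
z_2&\langle1,\alpha,v\rangle&\langle u,\beta,1\rangle\\
z_3&[\langle1,u',v\rangle,\langle u',v,1\rangle]&[\langle u,v',1\rangle,\langle1,u,v'\rangle]\\
z_4&\langle u',\beta,1\rangle&\langle1,\alpha,v'\rangle\\
z_5&[\langle u',v',1\rangle,u'v']&[\langle1,u',v'\rangle,u'v']
\end{array}
\]
Let $z\in O\nu$ be the composite of $z_1,\dots,z_5$, bracketed on the left. Then $a(z)$ and $b(z)$ are parallel and have the same strict image, so there is a $3$-cell
\[
\gamma=[a(z),b(z)]\in O\rho .
\]

Let $f$ be a closed $2$-cell of an algebra $K$, and let $y\colon O\rho\to K$ send both $\alpha$ and $\beta$ to $f$. Then
\begin{equation}\label{eq:ab}
y\circ a=y\circ b.
\end{equation}
Indeed, both sides send $z_2$ and $z_4$ to $\langle1,f,1\rangle$. On $z_1,z_3,z_5$ we may factor $y$ through $\kappa_3^+$. By naturality of the contraction, both $\kappa_3^+a$ and $\kappa_3^+b$ send these three cells to
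\[
[11,\langle1,1,1\rangle],\qquad[\langle1,1,1\rangle,\langle1,1,1\rangle],\qquad[\langle1,1,1\rangle,11].
\]
We call $y(\gamma)$ the \emph{self-braiding} of $f$. By \eqref{eq:ab}, it is an identity if $K$ is thin.

\begin{lemma}\label{lem:braid}
Let $f$ be a closed $2$-cell of a thin algebra $K$, and let $r\geq2$. There is a map $h\colon S^3\to S^2$ of odd Hopf invariant such that $|\bar f|\circ h\colon S^3\to|\N_rK|$ is null-homotopic.
\end{lemma}

\begin{proof}
Write $\C=\N_rK$. Applying $\N_r$ to \eqref{eq:ab} gives functors $a,b\colon\nu\to\rho$ and $y\colon\rho\to\C$, with a homotopy $ya\simeq yb$. The maps $a$ and $b$ agree on the outer boundary of $\nu$, and $y$ sends this boundary into the image of $OG_0$. In each of $\nu$ and $\rho$, the space of $2$-cells with this outer boundary is contractible. So we obtain a loop $\lambda$ in the space of objects of $\Omega^2\C$. Since $\gamma$ joins $a(z)$ to $b(z)$, this loop is represented by $y(\gamma)$. This is an identity, so $\lambda$ is null-homotopic.

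We now lift $\lambda$ to $\Phi_2$. Decompose $\nu$ as the colimit of the five-term diagram
\[
G_2\leftarrow\partial G_2\to\nu\setminus\{z_2,z_4\}\leftarrow\partial G_2\to G_2,
\]
whose outer terms are $z_2$ and $z_4$. By Lemma~\ref{lem:globes}, this is also a colimit of $(\infty,2)$-categories. The table shows that $a$ restricts to a map from the free algebras on this diagram to $(O[C_e|D_e])_e$. So does $b$, except that it reverses the order of the five terms. Let $\sigma$ be the symmetry of $V$ that reverses the order of the terms. Then we have an equality of maps of diagrams of algebras,
\[
\kappa^+a=\sigma\kappa^+b.
\]
On the outer terms, both sides send the generator $g$ to $\langle1,g,1\rangle$. On the middle term, both sides give the three contraction cells displayed above.

Passing to nerves and colimits, we obtain a functor $\kappa\colon\rho\to\Phi_2\vee\Phi_2$ and a homotopy $\kappa a\simeq\sigma\kappa b$, where $\sigma$ exchanges the two summands. As before, this gives a path in $\Omega^2(\Phi_2\vee\Phi_2)$ from a point $p$ to $\sigma p$. The cocone from $V$ to $K$ is obtained by folding $V$ onto \eqref{eq:closed} and applying the cocone of $f$. Hence the fold map $\Phi_2\vee\Phi_2\to\Phi_2$ turns this path into a loop $\tilde\lambda$ in $\Omega^2\Phi_2$, and $\bar f$ sends $\tilde\lambda$ to $\lambda$.

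By (E3), $\Omega^2(\Phi_2\vee\Phi_2)$ and $\Omega^2\Phi_2$ are the free $E_2$-algebras on two points and on one point. The point $p$ involves each generator once, so it lies in the component given by the ordered configuration space $\Conf_2(\mathbb R^2)$. On this component, the fold map is the double covering of the unordered configuration space, with deck transformation $\sigma$. Since $\tilde\lambda$ lifts to a path from $p$ to $\sigma p$, it is a braid on two strands with an odd number $k$ of crossings, counted with sign.

The loop $\tilde\lambda$ is adjoint to a functor $\Sigma^2S^1\to\Phi_2$; let $h\colon S^3\to S^2$ be the induced map of classifying spaces. The $E_2$-map $\Omega^2\Phi_2\to\Omega^2S^2$ sends the generator to the identity of $S^2$, so it is the usual collapse map on configurations \cite{May72}. Thus $h$ is the Pontryagin--Thom map of the closed braid with its constant framing, and has Hopf invariant $\pm k$. Finally, $\lambda$ is null-homotopic, so $\Sigma^2S^1\to\Phi_2\to\C$ factors through $\Sigma^2\pt$. This has contractible classifying space, and so $|\bar f|\circ h$ is null-homotopic.
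\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Applying Theorem~\ref{thm:nerve}(a) $l$ times, we can factor the given functor, up to equivalence, as
\[
\Sigma^lS^2\longrightarrow\Sigma^l\N_{r-l}K\longrightarrow\N_rW .
\]
Here $K$ is an $l$-fold hom-algebra of $W$, and so is thin, and the first map is the suspension of a functor $S^2\to\N_{r-l}K$. By Corollary~\ref{cor:closed}, the restriction of this functor along $\Phi_2\to|\Phi_2|\simeq S^2$ is equivalent to $\bar f$ for a closed $2$-cell $f$. By Lemma~\ref{lem:braid}, the map $S^{l+2}\to|\N_rW|$ is therefore annihilated by the $l$-fold suspension of a map of odd Hopf invariant. Since $l\geq1$, this suspension is $\eta$.
\end{proof}

\section{The relation on Whitehead products}\label{sect:whitehead}

We now prove the main theorem. The algebra $A$ in its statement is arbitrary; in particular, it need not be thin.

\begin{thm}\label{thm:main}
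Let $O$ be a contractible monad with a natural contraction, for example Penon's monad. Let $s,s'$ be closed cells of dimensions $i,j\geq4$ at an object $x$ of an $O$-algebra $A$, and let $n\geq i+j$. Then
\[
\big[\,|\bar s|,|\bar s'|\,\big]_{\Wh}\circ\eta=0\quad\text{in }\pi_{i+j}(|\N_nA|,x).
\]
\end{thm}

Our approach is to express the Whitehead product as a functor out of the boundary of a product of globes, and to factor this functor through a thin algebra. The first two lemmas describe this boundary and do not involve $O$.

For $p,q\geq0$, let $E(p,q)$ be the pushout in $\Cat_{(\infty,n)}$ of
\[
G_p\times\partial G_q\longleftarrow\partial G_p\times\partial G_q\longrightarrow\partial G_p\times G_q .
\]
It maps to $G_p\times G_q$, and $|E(p,q)|\simeq S^{p+q-1}$. In the notation of Section~\ref{sect:thin},
\[
E(i-1,j-1)\simeq\colim_e\,(C_e\times D_e),\qquad E(i,j)\simeq\colim_e\,(\Sigma C_e\times\Sigma D_e).
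\]
The projections from $\Sigma C_e\times\Sigma D_e$ to $\N_nV_e$ induce a functor $w\colon E(i,j)\to\Phi_i\vee\Phi_j$. On classifying spaces, $w$ is the map $\partial(D^i\times D^j)\to S^i\vee S^j$ that defines the Whitehead product.

The following decomposition is due to Rezk \cite{Rez10}; we include the argument.

\begin{lemma}\label{lem:product}
For each $e$, the product $\Sigma C_e\times\Sigma D_e$ is the pushout in $\Cat_{(\infty,n)}$ of the diagonal maps
\[
[C_e|D_e]\longleftarrow\Sigma(C_e\times D_e)\longrightarrow[D_e|C_e].
\]
Consequently $E(i,j)$ is the pushout of $[C|D]\leftarrow\Sigma E(i-1,j-1)\to[D|C]$, where both maps factor through $\Sigma(C\times D)$. This holds for all $i,j\geq1$.
\end{lemma}

\begin{proof}
We use the presentation of $\Cat_{(\infty,n)}$ by presheaves of spaces on Joyal's category $\Theta_n$ \cite{Rez10,BR20}, in which these strict categories are given by their nerves. A functor from an object of $\Theta_n$ to $\Sigma C_e\times\Sigma D_e$ lies over a monotone path in $\{0,1\}^2$. Such a path avoids at least one of $(0,1)$ and $(1,0)$. So the nerve of the product is the union of the nerves of $[C_e|D_e]$ and $[D_e|C_e]$, and their intersection is the nerve of $\Sigma(C_e\times D_e)$. This is a pushout along monomorphisms, hence a homotopy pushout. The second statement follows on taking the colimit over $e$.
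\end{proof}

\begin{lemma}\label{lem:sphere}
If $p,q\geq3$, there is a functor $\Sigma^{p+q-3}S^2\to E(p,q)$ that induces an equivalence of classifying spaces.
\end{lemma}

\begin{proof}
For any $p,q\geq0$, write $m=\max(p,q)$ and $k=\min(p,q)$. We construct, by induction on $k$, a functor $\Sigma^mS^{k-1}\to E(p,q)$ with two properties: it induces an equivalence of classifying spaces, and its composite with $E(p,q)\to G_p\times G_q$ factors through $\Sigma^mS^{k-1}\to\Sigma^m\pt$.

For $k=0$ we have $E(p,q)=\partial G_m=\Sigma^m\emptyset$ and $G_p\times G_q=\Sigma^m\pt$. For $k\geq1$, suspending the functor already constructed for $(p-1,q-1)$ gives a map of spans
\[
\xymatrix{
\Sigma^m\pt\ar[d]&\Sigma^mS^{k-2}\ar[l]\ar[r]\ar[d]&\Sigma^m\pt\ar[d]\\
[G_{p-1}|G_{q-1}]&\Sigma E(p-1,q-1)\ar[l]\ar[r]&[G_{q-1}|G_{p-1}].
}
\]
Each vertical map induces an equivalence of classifying spaces, since the four outer objects have contractible classifying spaces. By Lemma~\ref{lem:product}, the pushouts give the required functor. The two outer vertical maps come from the same functor $\Sigma^m\pt\to\Sigma(G_{p-1}\times G_{q-1})$, which gives the second property.

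If $k\geq3$, we precompose with $\Sigma^m$ of the functor $\Sigma^{k-3}S^2\to|\Sigma^{k-3}S^2|\simeq S^{k-1}$.
\end{proof}

We now construct the thin algebra. Write
\[
H^+=\Hom_{O[C|D]}(0,2),\qquad H^-=\Hom_{O[D|C]}(0,2),
\]
and define $H_e^\pm$ in the same way from $(C_e,D_e)$. These are $O'$-algebras, and both $H_e^+$ and $H_e^-$ map to $TC_e\times TD_e$. Using the maps $y^\pm$ determined by $s$ and $s'$, define
\begin{align*}
R&=\{(c,d)\in H^+\times H^-\mid y^+c=y^-d\},\\
R_e&=\{(c,d)\in H_e^+\times H_e^-\mid\kappa_e^+c=\kappa_e^-d,\text{ and $c,d$ agree in }TC_e\times TD_e\}.
\end{align*}
The $O'$-algebra $R$ is thin, being a subalgebra of a product of hom-algebras of free algebras. The $R_e$ form a five-term diagram of $O'$-algebras. This diagram has a cocone to $R$, because $y^\pm$ factors through $\kappa^\pm_e$ on the $e$th term.

\begin{lemma}\label{lem:Re}
Each map $R_e\to TC_e\times TD_e$ is a trivial fibration.
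\end{lemma}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:pad}. Let $(c,d)$ and $(c',d')$ be parallel cells of $R_e$ with the same image. By naturality of the contraction,
\[
\kappa_e^+[c,c']=[\kappa_e^+c,\kappa_e^+c']=[\kappa_e^-d,\kappa_e^-d']=\kappa_e^-[d,d'].
\]
So $([c,c'],[d,d'])$ is a cell of $R_e$ that joins them and lies over an identity.

It remains to find a section. Since $C_e$ is a globe or the boundary of a globe, each cell $\theta$ of $TC_e$ is an iterated identity on a unique generator. Write $\hat\theta$ for the corresponding iterated identity in $O\Sigma C_e$, and use the same notation for cells $\theta'$ of $TD_e$. Define
\[
(\theta,\theta')\longmapsto
\begin{cases}
\big(\langle1,\hat\theta,\hat\theta'\rangle,\ \langle\hat\theta',\hat\theta,1\rangle\big)&\text{if }e=1,2,3,\\[2pt]
\big(\langle\hat\theta,\hat\theta',1\rangle,\ \langle1,\hat\theta',\hat\theta\rangle\big)&\text{if }e=4,5.
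\end{cases}
\]
This is compatible with sources and targets, and both components lie over $(\theta,\theta')$. The collapse maps send both components to $\langle1,\hat\theta,1\rangle$ if $e=1,2$, to $\langle1,1,1\rangle$ if $e=3$, and to $\langle1,\hat\theta',1\rangle$ if $e=4,5$. So we have a section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The definitions of $R_e$ and $R$ give commuting squares of $O'$-algebras. Applying the nerve and transposing the natural map of Theorem~\ref{thm:nerve}(a), we obtain commuting squares
\[
\vcenter{\xymatrix@C=16pt{
\Sigma\N_{n-1}R_e\ar[r]\ar[d]&\N_nO[C_e|D_e]\ar[d]^{\kappa_e^+}\\
\N_nO[D_e|C_e]\ar[r]_-{\kappa_e^-}&\N_nV_e
}}
\qquad\quad
\vcenter{\xymatrix@C=16pt{
\Sigma\N_{n-1}R\ar[r]\ar[d]&\N_nO[C|D]\ar[d]^{y^+}\\
\N_nO[D|C]\ar[r]_-{y^-}&\N_nA.
}}
\]
The left-hand squares form a five-term diagram, with a cocone to the right-hand square. All these data are coherent, since they come from a strictly commuting diagram of algebras.

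By Lemma~\ref{lem:Re}, Theorem~\ref{thm:nerve}(c),(d) and \eqref{eq:free}, the augmentations identify the left-hand squares, naturally in $e$, with squares of strict categories. The span in the $e$th square becomes the span of Lemma~\ref{lem:product}. The induced map from its pushout $\Sigma C_e\times\Sigma D_e$ to $\N_nV_e$ is the projection, since it agrees with the projection on $[C_e|D_e]$ and on $[D_e|C_e]$.

Take the colimit over $e$. The cocone from $(R_e)_e$ to $R$ gives a functor
\[
k\colon E(i-1,j-1)\longrightarrow\N_{n-1}R,
\]
and the composite $(\bar s,\bar s')\circ w\colon E(i,j)\to\N_nA$ factors as
\[
[C|D]\amalg_{\Sigma E(i-1,j-1)}[D|C]\longrightarrow[C|D]\amalg_{\Sigma\N_{n-1}R}[D|C]\longrightarrow\N_nA,
\]
where the first map is induced by $k$. The classifying spaces of $[C|D]$ and $[D|C]$ are contractible. So, on classifying spaces, the first map is the double suspension of
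\[
|k|\colon S^{i+j-3}\longrightarrow|\N_{n-1}R|,
\]
and the composite is the Whitehead product.

Since $i,j\geq4$, Lemma~\ref{lem:sphere} applies to $E(i-1,j-1)$. Hence, up to an equivalence of spheres, $|k|$ is induced by a functor $\Sigma^{i+j-5}S^2\to\N_{n-1}R$. The algebra $R$ is thin, so $|k|\circ\eta$ is null-homotopic by Proposition~\ref{prop:thin}, applied to $O'$. Its double suspension is then null-homotopic, and so is the composite of the Whitehead product with $\eta$.
\end{proof}

\section{Comparison with other definitions}\label{sect:sphere}

In this section we show that the relation of Theorem~\ref{thm:main} fails both for Batanin's definition and for that of Tamsamani and Simpson. Throughout, $B$ denotes Batanin's monad; Leinster's monad would serve equally well.

We recall the fundamental $\omega$-groupoid from \cite[Section~9]{Bat98}. The $k$-cells of $\Pi Y$ are the maps from the disc $D^k$ to the space $Y$. For a globular set $X$, write $\|X\|$ for the CW complex with one disc for each cell of $X$. This is contractible when $X$ is a pasting scheme, and it follows that $B$ acts on $\Pi Y$, naturally in $Y$. The functor $\Pi$ has a left adjoint, which sends $BX$ to $\|X\|$. The fundamental $n$-groupoid $\Pi_nY$ is the $n$-dimensional quotient of $\Pi Y$ whose $n$-cells are homotopy classes relative to the boundary. We put $\Pi_\omega Y=\Pi Y$. A closed $k$-cell of $\Pi Y$ is a based map $S^k\to Y$.

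\begin{lemma}\label{lem:counit}
There is a map $|\N_n\Pi Y|\to Y_{\leq n}$ that sends $|\bar s|$ to the homotopy class of $s$, up to sign, for each closed cell $s$ of dimension at most $n$.
\end{lemma}

\begin{proof}
We have two functors from free $B$-algebras to $n$-types,
\[
F_1(BX)=\|X\|_{\leq n},\qquad F_2(BX)=|\tau_nTX|_{\leq n}.
\]
On maps of globular sets, each is the restriction of the colimit-preserving functor on globular spaces that sends every globe to a point; for $F_2$ this is Lemma~\ref{lem:globes}. Each sends $B\pi$ to a point when $\pi$ is a pasting scheme.

Let $\Theta_0$ be the category of pasting schemes, and let $\Theta_B$ be the full subcategory of algebras of the form $B\pi$. Since $B$ is a globular operad, every map $B\pi\to BX$ factors, in a universal way, as a generic map $B\pi\to B\pi'$ followed by a free map $B\pi'\to BX$ \cite{Ber02,Web07}. In other words, $\Theta_0/X\to\Theta_B/BX$ has a left adjoint, so it is cofinal. Also, $X$ is the colimit of $\Theta_0/X$ in globular spaces, because $\Theta_0$ contains the globes. It follows that both $F_1$ and $F_2$ are left Kan extensions of the functor on $\Theta_B$ that is constant at a point. Hence $F_1\simeq F_2$.

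The required map is
\[
|\N_n\Pi Y|_{\leq n}\simeq\colim F_2(B^{\bullet+1}\Pi Y)\simeq\colim F_1(B^{\bullet+1}\Pi Y)\longrightarrow Y_{\leq n},
\]
where the last arrow is induced by the counit. By naturality, its restriction along any map of algebras $BX\to\Pi Y$ is the adjoint map $\|X\|\to Y$. Applying this to the cocone under \eqref{eq:closed} given by $s$ proves the last claim.
\end{proof}

We need one classical calculation \cite[Chapter~V]{Tod62}. In Toda's notation, $\pi_8(S^4)\cong\mathbb Z/2\oplus\mathbb Z/2$ has generators $\nu_4\eta_7$ and $E\nu'\eta_7$, and $[\iota_4,\iota_4]_{\Wh}=\pm(2\nu_4-E\nu')$ at the prime $2$. Therefore
\begin{equation}\label{eq:toda}
[\iota_4,\iota_4]_{\Wh}\circ\eta=E\nu'\eta_7\neq0 .
\end{equation}

\begin{thm}\label{thm:sphere}
Let $O$ be a contractible monad with a natural contraction, for example Penon's monad, and let $A$ be any $O$-algebra.
\begin{itemize}
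\item[(a)] Let $u\colon B\to O$ be any map of monads over $T$, and let $8\leq n\leq\omega$. There is no zigzag of weak equivalences of $B$-algebras between $\Pi_nS^4$ and $u^*A$.
\item[(b)] Let $8\leq n<\omega$. The weak $n$-groupoid $(S^4)_{\leq n}\in\W_n$ is not equivalent to $\N_nA$.
\end{itemize}
\end{thm}

\begin{proof}
For (a), the quotient map $\Pi S^4\to\Pi_nS^4$ is bijective on cells of dimension less than $8$ and on the connected components of the $8$-fold homs. By Theorem~\ref{thm:nerve}(a), it induces an equivalence on $\N_8$. If the zigzag existed, Theorem~\ref{thm:nerve}(c),(e) would therefore give $\N_8\Pi S^4\simeq\N_8A$.

The identity of $S^4$ is a closed $4$-cell of $\Pi S^4$, and so gives a functor $\Phi_4\to\N_8A$. By Corollary~\ref{cor:closed}, this functor comes from a closed $4$-cell of $A$. By Theorem~\ref{thm:main}, its class $\alpha$ satisfies $[\alpha,\alpha]_{\Wh}\circ\eta=0$. The map of Lemma~\ref{lem:counit} sends $\alpha$ to $\pm\iota_4$, contradicting \eqref{eq:toda}.

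For (b), an equivalence would give a functor $\Phi_4\to S^4\to\N_nA$ representing $\iota_4$. Corollary~\ref{cor:closed} and Theorem~\ref{thm:main} again contradict \eqref{eq:toda}.
\end{proof}

By Proposition~\ref{prop:unique}, part (b) also applies to any other comparison functor that takes the expected values on free algebras and recovers the cells of a Penon weak $n$-category. In this sense the homotopy hypothesis is false for Penon's definition.

\section{The Segal condition for Cottrell's nerve}\label{sect:segal}

We now show that the nerve of \cite{Cot14} is not always a Tamsamani--Simpson weak $n$-category. This is independent of Section~\ref{sect:whitehead}: the obstruction is again the self-braiding, but we only use it as an equation between cells. In this section $n\geq6$ is finite and $P$ denotes the $n$-dimensional version of Penon's monad. Cells of dimension at most $5$ in a free stretching are then formal terms.

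Cottrell's nerve of $A$ sends a multi-index $\mathbf j$ to the set of algebra maps $I_n(\mathbf j)\to A$, where $I_n(\mathbf j)$ is the magma part of a certain free stretching \cite[Section~6.1]{Cot14}. We need the following cases.
\begin{itemize}
\item The algebras $I_n(1,0,\dots,0)$ and $I_n(1,1,0,\dots,0)$ are free on $G_1$ and $G_2$.
\item The algebra $J=I_n(2,0,\dots,0)$ is the magma part of the stretching freely generated by a triangle of $1$-cells $f_{01},f_{12},f_{02}$, where $f_{02}$ lies over the strict composite of the other two.
\item The algebra $M=I_n(2,1,0,\dots,0)$ contains two copies of $J$ with the same objects, whose cells we distinguish by superscripts $0$ and $1$. It also contains $2$-cells $\alpha_{01}\colon f_{01}^0\Rightarrow f_{01}^1$ and $\alpha_{12}\colon f_{12}^0\Rightarrow f_{12}^1$.
\end{itemize}
The Segal condition \cite[Section~4.2]{Cot14} requires the Segal map $S_2$ to be full on $1$-cells. This means that any two maps $J\to A$, together with $2$-cells joining the images of $f_{01}$ and joining the images of $f_{12}$, must extend to a map $M\to A$.

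\begin{thm}\label{thm:segal}
For every finite $n\geq6$, there is a Penon weak $n$-category whose nerve in the sense of \cite{Cot14} does not satisfy the Segal condition.
\end{thm}

\begin{proof}
We construct an algebra $A$ that counts the crossings in a braiding. It has one cell in each dimension up to $3$. Its $4$-cells are the pairs $p=(p_1,p_2)\in\mathbb N^2$. Between any two $4$-cells there is one $5$-cell for each \emph{label} in $\mathbb N$. In each dimension from $6$ to $n$, there is exactly one cell between any two parallel cells.

The \emph{leaves} of a $k$-dimensional term are the generators that appear when it is written as a composite of generators and contraction cells. They are ordered from left to right, and they correspond bijectively to the $k$-cells of the pasting scheme underlying its strict image. Define the action $\theta\colon PA\to A$ in dimension $4$ by adding up the leaves. In dimension $5$, let labels add under composition, and give $\theta[c,d]$ the label
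\[
\sum\,(p_1q_2+p_2q_1).
\]
Here the sum is over the unordered pairs of $4$-cells of the common pasting scheme that occur in opposite orders in $c$ and $d$, and $p,q\in\mathbb N^2$ are their values. In higher dimensions $\theta$ is determined by sources and targets.

For the algebra axioms, we need only check that this label is unchanged if terms substituted for the leaves of $c$ and $d$ are replaced by their values. Two leaves of the same substituted term occur in the same order on both sides. Leaves of different substituted terms are reversed exactly when those terms are reversed. So the claim follows from bilinearity, and $A$ is a Penon weak $n$-category.

Next, define a function $\ell$ from the cells of $J$ of dimension at most $4$ to $\mathbb N$. It is $1$ on $f_{02}$ and $0$ on the other generators, it is additive on composites, and $\ell[c,d]=|\ell(c)-\ell(d)|$. For any algebra map $y\colon PX\to J$ and any term $c$ of dimension at most $4$, the number $\ell(yc)$ is the sum of $\ell\circ y$ over the leaves of $c$. This follows by induction, since the source and target of a contraction cell of $PX$ have the same leaves.

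Define $t^0,t^1\colon J\to A$ by sending a $4$-cell $c$ to $(\ell(c),0)$ and $(0,\ell(c))$ respectively, and giving every $5$-cell the label $0$. These maps preserve the action in dimension $4$ by the previous paragraph. They preserve it in dimension $5$ because $p_1q_2+p_2q_1$ vanishes on their images. So they are maps of algebras. As $A$ has a single $2$-cell, the Segal condition would give a map $F\colon M\to A$ that restricts to $t^0$ and $t^1$ on the two copies of $J$.

In $J$, write $g=f_{01}\circ_0f_{12}$, and put
\begin{gather*}
m_2=[g,f_{02}]\circ_1[f_{02},g],\qquad
m_3=[\id(g),m_2]\circ_2[m_2,\id(g)],\\
m_4=[\id^2(g),m_3]\circ_3[m_3,\id^2(g)].
\end{gather*}
Then $m_4$ is an endomorphism of $\id^2(g)$, and $\ell(m_4)=8$. In $M$, form the $4$-cell
\[
e=\big(m_4^0\circ_1\id^2(\alpha_{01}\circ_0\alpha_{12})\big)\circ_1m_4^1 .
\]
It is an endomorphism of a $3$-cell $e'$. In turn, $e'$ is an endomorphism of a $2$-cell $v$, and lies over an identity. Hence
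\[
f=\big([\id(v),e']\circ_3e\big)\circ_3[e',\id(v)]
\]
is a closed $2$-cell at $v$ in a double hom-algebra of $M$. Both coordinates of $F(f)=(p_1,p_2)$ are at least $8$.

Since $M$ is thin, the self-braiding of $f$ is an identity, so its image under $F$ has label $0$. On the other hand, this image is the self-braiding of $F(f)$. The two leaves of $a(z)$ and $b(z)$ occur in opposite orders, so its label is $2p_1p_2>0$. This is a contradiction.
\end{proof}

\section{Directions for further investigation}

Our results leave open whether the bound $n\geq8$ in Theorem~\ref{thm:sphere} is optimal. The method gives nothing for $3\leq n\leq7$. When $i=j=3$, the induction in Lemma~\ref{lem:sphere} produces only a circle of cells in $R$, and self-braiding imposes no relation on a circle. It would be interesting to know the largest $n$ for which $\N_n$ is essentially surjective on Penon weak $n$-categories, and the largest $n$ for which it induces an equivalence of homotopy theories.

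A second problem is to characterise the homotopy types that Penon's definition does model. The classes annihilated in Theorem~\ref{thm:main} have order at most $2$. We do not know whether there are further relations at odd primes, or whether every rational homotopy type occurs. Any relation that can be shown to hold in all thin algebras would transfer to Whitehead products by the argument of Section~\ref{sect:whitehead}, so the homotopy theory of thin algebras seems the natural place to begin.

\end{document}
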